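\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\eps{\epsilon}
\def\jt{\langle t\rangle}
\def\Sol{\mathrm{Sol}}
\def\wY{\widetilde Y}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cV{\mathcal V}
\def\cN{\mathcal N}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}

\title[Wave operators around small solitons]{Non-uniqueness of wave operators around small solitons\\ in $3$d cubic Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the final state problem for the cubic Schr\"odinger equation in $3$d with a potential that has one bound state. Gustafson, Nakanishi and Tsai proved the existence of solutions with prescribed soliton and radiation in the energy space, and Nakanishi pointed out that their uniqueness is not known. We show that it fails: a continuum of small solutions can converge in $H^1$ to the same soliton, with the same phase, plus the same free wave. This happens even when the soliton is zero. We also find the exact localization of the free wave that restores uniqueness. It is given by the weight $|x|^{1/6}$ when the soliton is zero, and by $|x|^{1/3}$ otherwise.

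The counterexamples are built in two steps. We first show that a sparse train of radiation pulses moves the soliton parameter according to a planar map with a saddle point, and then run a shooting argument. For a nonzero soliton, both results rely on a normal form that removes the quadratic exchange of mass with the radiation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
A complete scattering theory has two parts. Solutions should resolve into solitons and radiation as $t\to\infty$, and these asymptotic data should determine the solution. The second part is the \emph{final state problem}, and its solution map is the wave operator. For the cubic Schr\"odinger equation in $3$d, with no potential or with a generic potential without bound states, both parts follow for small $H^1$ data from a contraction argument \cite{St,JSS,Caz}. See \cite{HJ,GSWY} for recent work on final state problems without solitons.

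We consider
\begin{equation}\label{NLS}
i\partial_t u=Hu+\sigma|u|^2u,\qquad H:=-\Delta+V,\qquad \sigma=\pm1,\qquad x\in\R^3,
\end{equation}
when $H$ has a bound state. A family of small solitons then bifurcates from zero. Their asymptotic stability under localized perturbations goes back to Soffer-Weinstein \cite{SW} and Pillet-Wayne \cite{PW}. For several bound states we refer to Tsai-Yau \cite{TY} and Cuccagna-Maeda \cite{CM}. Tsai and Yau also constructed solutions with prescribed radiation in $H^2\cap W^{2,1}$.

The theory in the energy space is due to Gustafson-Nakanishi-Tsai \cite{GNT}. They proved that every small $H^1$ solution resolves into a soliton and a free wave, and that all small asymptotic data are attained. The second statement is obtained by weak compactness, which gives no uniqueness. Nakanishi \cite[\S1.3]{N2} records that uniqueness is unknown, for \eqref{NLS} with radial data. He explains that for this reason the nonlinear profiles of the concentration-compactness method cannot be defined through a wave operator. To our knowledge the question has remained open.

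A different uniqueness question concerns mass-subcritical equations with $L^2$ final states \cite{N1,NY}. There the final state is supercritical with respect to scaling. No such difficulty is present for \eqref{NLS}, and the failure of uniqueness proved below is caused by the bound state alone.

\subsection{The main result of \cite{GNT}}\

\smallskip\noindent
{\it Set-up and assumptions.} We assume the following.
\begin{itemize}
\item {\it Regularity and decay}: $V$ is real valued and belongs to the Schwartz class $\mathcal S$.
\item {\it Genericity}: $0$ is neither an eigenvalue nor a resonance of $H$.
\item {\it One bound state}: $H$ has exactly one eigenvalue $e_0<0$, with eigenfunction $\phi>0$, $\|\phi\|_{L^2}=1$.
\end{itemize}
We let $P_c$ be the projection orthogonal to $\phi$, and
\[
W:=\operatorname*{s-lim}_{t\to+\infty}e^{itH}e^{it\Delta},\qquad \langle f_1,f_2\rangle:=\re\int\overline{f_1}f_2\,dx,\qquad \beta:=\int\phi^4\,dx .
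\]

\smallskip\noindent
{\it Solitons.} For small $z\in\C$ there is a solution $Q[z]=z(\phi+p)$ of $HQ+\sigma|Q|^2Q=EQ$. It is found by applying the implicit function theorem to
\[
p=-\sigma|z|^2(H-E)^{-1}P_c(\phi+p)^3,\qquad E=e_0+\sigma|z|^2\int\phi(\phi+p)^3\,dx .
\]
Thus $p\in H^2\cap L^1$ and $E$ are real valued, smooth functions of $|z|^2$, and $p=O(|z|^2)$. We write $E=E(|z|)$, so that
\begin{equation}\label{Eexp}
E(r)=e_0+\sigma\beta r^2+O(r^4),\qquad E'(r)=2\sigma\beta r+O(r^3).
\end{equation}
We denote by $DQ[z]$ the real differential of $Q$.

\smallskip\noindent
{\it Soliton-radiation decomposition.} Given $\xi=P_c\xi$, there is a unique $\eta=:R[z]\xi\in\xi+\C\phi$ with
\begin{equation}\label{orth}
\langle i\eta,DQ[z]h\rangle=0\qquad\text{for all }h\in\C .
\end{equation}
The operator $R[z]$ is real-linear and smooth in $z$, and $R[z]-1$ has norm $O(|z|^2)$ from $L^1+L^\infty$ to $H^2\cap L^1$. Every small $u\in H^1$ can be written uniquely as
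\[
u=Q[z]+R[z]\xi,\qquad \xi=P_c\xi,\qquad |z|+\|\xi\|_{H^1}\approx\|u\|_{H^1};
\]
see \cite[\S2]{GNT}. Uniqueness implies that the coordinates $(z,\xi)$ are sequentially continuous for the weak topology of $H^1$.

\begin{theorem}[\cite{GNT}]\label{thmGNT}
Every solution of \eqref{NLS} with sufficiently small $H^1$ data is global, and there are $m\ge0$ and $u_+\in H^1$ such that
\begin{equation}\label{GNTasy}
|z(t)|\to m,\qquad \|\xi(t)-e^{-itH}Wu_+\|_{H^1}\to0\qquad (t\to+\infty).
\end{equation}
Conversely, every sufficiently small pair $(m,u_+)$ is attained by some solution.
\end{theorem}

\smallskip\noindent
{\it The final state problem.} The data $(m,u_+)$ do not record the phase of the soliton, so for $m>0$ one expects a circle of solutions. To remove this ambiguity we prescribe the phase as well. Given $z_+\in\C$ and $u_+\in H^1$, set
\[
m:=|z_+|,\qquad E_+:=E(m),\qquad w(t):=e^{-itH}Wu_+ .
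\]
Let $\Sol(z_+,u_+)$ be the set of solutions $u\in C(\R;H^1)$ of \eqref{NLS} such that
\begin{equation}\label{FSP}
\big\|u(t)-e^{-iE_+t}Q[z_+]-e^{it\Delta}u_+\big\|_{H^1}\to0\qquad(t\to+\infty).
\end{equation}

Throughout, $|z_+|,\|u_+\|_{H^1}\le\delta$, where $\delta>0$ is a small constant depending only on $V$. We call a solution \emph{small} if $\sup_t\|u(t)\|_{H^1}\le C_0\delta$. By conservation of mass and energy we can fix $C_0=C_0(V)$ so that a solution is small whenever it satisfies \eqref{GNTasy}, or \eqref{FSP}, or $|z(S)|\le2\delta$ and $\xi(S)=w(S)$ at some time $S$. A small solution is \emph{$S$-admissible} if
\[
\xi(S)=w(S)\quad(S<\infty),\qquad\qquad \lim_{t\to\infty}\|\xi(t)-w(t)\|_{H^1}=0\quad(S=\infty).
\]

\subsection{New results: the thresholds $1/6$ and $1/3$}
Define
\[
\Sigma^s:=\{f\in H^1:\ |x|^sf\in L^2\},\qquad s_*:=\begin{cases}1/6&\text{if }z_+=0,\\ 1/3&\text{if }z_+\neq0.\end{cases}
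\]
Our main result is that the final state problem is ill-posed below $s_*$.

\begin{theorem}\label{main}
Let $|z_+|\le\delta$ and $0\le s<s_*$. The following sets are dense in $\{u_+\in\Sigma^s:\|u_+\|_{H^1}<\delta\}$:
\begin{itemize}
\item[(i)] the set of $u_+\in\bigcap_kH^k$ for which $\Sol(z_+,u_+)$ has the cardinality of the continuum;
\item[(ii)] if $z_+\ne0$, the set of $u_+\in\bigcap_kH^k$ for which $\Sol(z_+,u_+)$ is empty.
\end{itemize}
If $V$ is radial, the same holds in the class of radial final states and radial solutions.
\end{theorem}

The second result shows that the exponents are sharp, and includes the endpoint.

\begin{theorem}\label{main2}
If $|z_+|,\|u_+\|_{H^1}\le\delta$ and $u_+\in\Sigma^{s_*}$, then $\Sol(z_+,u_+)$ has exactly one element. Moreover, if $0<m\le\delta$ and $u_+\in\Sigma^{1/3}$, then every solution satisfying \eqref{GNTasy} belongs to $\Sol(me^{i\gamma},u_+)$ for some $\gamma\in\R$.
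\end{theorem}

\begin{remark}
Theorem \ref{main}(i) answers the question in \cite{N2} in the negative, for both signs of the nonlinearity and for every small soliton. The solutions it provides are pairwise asymptotic in $H^1$, so no limiting value of the phase can tell them apart. No non-degeneracy condition of Fermi Golden Rule type is assumed. The one that we need is proved to hold for every $V$ as above. For $m>0$ and $u_+\in\Sigma^{1/3}$, Theorem \ref{main2} shows that the solutions in Theorem \ref{thmGNT} are parametrized by the expected circle.
\end{remark}

\begin{remark}
The exponents can be guessed as follows. A pulse of amplitude $\eps$ that crosses the potential at time $T$ has size $\eps T^s$ in $\Sigma^s$, and it changes $z$ by about $\eps^3$. By \eqref{Eexp}, the frequency then changes by about $\eps^6$ if $m=0$, and by about $m\eps^3$ if $m>0$. Over a time $T$ this produces a phase shift of order one when $\eps\approx T^{-s_*}$.
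\end{remark}

We now reduce Theorem \ref{main} to a statement about a planar map. Let $f,g\in\mathcal S$ with $\|f\|_{H^1}<\delta$, and set
\begin{equation}\label{train}
u_+:=f+\sum_{n\ge n_0}\eps_ne^{-iE_+T_n}e^{-iT_n\Delta}g,\qquad T_n:=4^n,\qquad \eps_n:=T_n^{-s_*}.
\end{equation}
Sparse sums of this kind were used in \cite[\S5]{GNT} to produce slow decay. We have $\||x|^se^{-iT\Delta}g\|_{L^2}\lesssim T^s$ for $0\le s\le1$ and $T\ge1$. Hence $u_+\to f$ as $n_0\to\infty$ in every $H^k$ and in every $\Sigma^s$ with $s<s_*$. We always take $n_0$ so large that $\|u_+\|_{H^1}<\delta$.

We observe a solution between the pulses, at the times $t_n:=T_n/2$, through
\[
X_n:=\begin{cases}T_n^{1/2}e^{ie_0t_n}z(t_n)\in\C&\text{if }m=0,\\[2pt]
\big(\arg(e^{iE_+t_n}z(t_n)),\ T_n(|z(t_n)|-m)\big)\in(\R/2\pi\mathbb Z)\times\R&\text{if }m>0 .\end{cases}
\]

\begin{proposition}\label{return}
For each $|z_+|\le\delta$ there exist $g\in\mathcal S$, radial if $V$ is radial, and a smooth map $\Phi$ with a fixed point $X_*$, at which $D\Phi$ has eigenvalues $0<\lambda_2<1<\lambda_1$, such that the following hold for every final state \eqref{train}.
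\begin{itemize}
\item[(a)] Let $\mathcal C$ be compact. Then $\operatorname{dist}(X_n,\Phi(X_{n+1}))\to0$ as $n\to\infty$, uniformly over all $S$-admissible solutions with $t_{n+1}\le S\le\infty$ and $X_{n+1}\in\mathcal C$. In particular $X_n$ is defined for such solutions when $n$ is large.
\item[(b)] If $u$ is $\infty$-admissible and $X_n\to X_*$, then $u\in\Sol(z_+,u_+)$.
\item[(c)] If $z_+\ne0$ and $g$ is multiplied by a suitable unimodular constant, then $\Sol(z_+,u_+)=\emptyset$.
\end{itemize}
\end{proposition}

When $m=0$, the map $\Phi$ is conjugate to the Ikeda map of nonlinear optics \cite{Ik}. The passage from an instability in rescaled variables to non-uniqueness is in the spirit of \cite{JS,ABC} on the Navier-Stokes equations.

\begin{proof}[Proof of Theorem \ref{main} using Proposition \ref{return}]
The states \eqref{train} are dense, so (ii) follows from (c). For (i), choose affine coordinates $x=(x^1,x^2)$ centered at $X_*$ that diagonalize $D\Phi(X_*)$, and use the maximum norm. Let $c_0:=\frac14\min(\lambda_1-1,1-\lambda_2)$. Fix a small box $\mathcal B=[-\varrho,\varrho]^2$ on which $|\Phi(x)-(\lambda_1x^1,\lambda_2x^2)|\le c_0|x|$. By (a) there is $n_1$ such that, for $n\ge n_1$ and $S\ge t_{n+1}$, every $S$-admissible solution with $X_{n+1}\in\mathcal B$ satisfies
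\begin{equation}\label{step}
\big|X_n-(\lambda_1X_{n+1}^1,\lambda_2X_{n+1}^2)\big|\le2c_0\varrho .
\end{equation}

For large $N>n_1$ and $q\in[-\varrho,\varrho]$, consider the $t_N$-admissible solution with $X_N=(q,0)$. It depends continuously on $q$. We claim that for $n_1\le n\le N$ there is a closed interval $\mathcal I_n$ of values of $q$ on which $X_n,\dots,X_N\in\mathcal B$, and on which $X_n^1$ takes both values $\pm\varrho$. This is clear for $n=N$. If it holds for $n+1$, then \eqref{step} gives $|X_n^2|\le\varrho$ on $\mathcal I_{n+1}$, and $\pm X_n^1>\varrho$ at the points where $X_{n+1}^1=\pm\varrho$. By continuity, a subinterval of $\mathcal I_{n+1}$ has the required properties.

Fix $x^1\in[-\varrho,\varrho]$. For each large $N$ we have found a $t_N$-admissible solution with $X_{n_1}^1=x^1$ and $X_{n_1},\dots,X_N\in\mathcal B$. Lemma \ref{compact} below gives an $\infty$-admissible limit $u$ with $X_{n_1}^1=x^1$ and $X_n\in\mathcal B$ for all $n\ge n_1$. Let $\ell_j:=\limsup_n|X_n^j|$ and $\ell:=\max(\ell_1,\ell_2)$. Applying (a) to $u$ we get
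\[
\lambda_1\ell_1\le\ell_1+c_0\ell,\qquad \ell_2\le\lambda_2\ell_2+c_0\ell .
\]
Hence $\ell\le\ell/4$, so $X_n\to X_*$, and $u\in\Sol(z_+,u_+)$ by (b). Different values of $x^1$ give different solutions. The construction preserves radial symmetry.
\end{proof}

\subsection{Estimates from \cite{Y} and \cite{GNT}}
We work with the spaces
\[
Y:=L^4+L^\infty,\qquad Y_*:=L^1\cap L^{4/3},\qquad \wY:=L^{4/3}+L^\infty ,
\]
and note that $H^1\subset Y\subset\wY$ and $L^2\subset\wY$. We write
\[
k(t):=\min(|t|^{-3/4},|t|^{-3/2})\in L^1(\R),\qquad y_0(t):=\|w(t)\|_Y .
\]
Yajima \cite{Y} proved that, under our assumptions, $W$ and $W^*$ are bounded on $W^{j,p}$ for $0\le j\le2$ and $1\le p\le\infty$. We also have $W^*W=1$ and $\varphi(H)P_c=W\varphi(-\Delta)W^*$ for bounded Borel $\varphi$.

\begin{lemma}\label{linear}
We have
\begin{equation}\label{disp}
\|e^{-itH}P_cF\|_{L^4}\lesssim|t|^{-3/4}\|F\|_{L^{4/3}},\qquad\|e^{-itH}P_cF\|_Y\lesssim k(t)\|F\|_{Y_*}.
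\end{equation}
If $u_+\in H^1$, then $\|y_0\|_{L^2(\R)}\lesssim\|u_+\|_{H^1}$, and both $y_0(t)$ and $\|w(t)-e^{it\Delta}u_+\|_{H^1}$ tend to zero as $t\to\infty$. Moreover,
\begin{equation}\label{weighted}
\|t^sy_0\|_{L^3(1,\infty)}\lesssim\||x|^su_+\|_{L^2},\qquad s\in\{1/6,1/3\}.
\end{equation}
\end{lemma}

\begin{proof}
The convergence in $H^1$ holds in $L^2$ by the definition of $W$. It follows in $H^1$ by interpolation when $u_+\in H^2$, and then by density. By Yajima's theorem, the other statements reduce to the case $V=0$. There \eqref{disp} and the decay of $y_0$ are classical, and the $L^2$ bound follows from the $L^2_tL^6_x$ estimate of \cite{KT}. For \eqref{weighted}, let $1/q=5/18-s/3$, so that $q\in\{9/2,6\}$ and $L^q\subset Y$. Sobolev's inequality gives
\[
(2t)^s\|e^{it\Delta}u_+\|_{L^q}\lesssim(2t)^s\big\||\nabla|^s\big(e^{-i|x|^2/4t}e^{it\Delta}u_+\big)\big\|_{L^{18/5}}=\big\|e^{it\Delta}(|x|^su_+)\big\|_{L^{18/5}},
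\]
and $(3,18/5)$ is a Strichartz pair.
\end{proof}

Next we recall the modulation equations. With $Q=Q[z]$ and $\eta=R[z]\xi$, let
\[
\cV[z]\eta:=\sigma(2|Q|^2\eta+Q^2\bar\eta),\qquad\cN:=\sigma(2Q|\eta|^2+\bar Q\eta^2+|\eta|^2\eta).
\]
The operator $\cV[z]$ is symmetric for $\langle\cdot,\cdot\rangle$. Gauge covariance and the equation for $Q$ give
\begin{equation}\label{Qid}
DQ[z](iz)=iQ[z],\qquad(H-E+\cV[z])DQ[z]h\in\R\,Q[z].
\end{equation}

\begin{lemma}[{\cite[\S3.2]{GNT}}]
Small solutions satisfy
\begin{equation}\label{system}
\dot z=-iE(|z|)z+\omega(z,\xi),\qquad i\partial_t\xi=H\xi+F(z,\xi),
\end{equation}
where $F:=P_c(\cV[z]\eta+\cN-iDQ\,\omega)$, and $\omega\in\C$ is determined by
\begin{equation}\label{omega}
\langle iDQ\,\omega,DQ\,h\rangle-\langle i\eta,D^2Q(h,\omega)\rangle=\langle\cN,DQ\,h\rangle\qquad\text{for all }h\in\C.
\end{equation}
\end{lemma}

\section{Preliminaries}

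We first estimate $\omega$ and $F$. Both are gauge covariant: multiplying $(z,\xi)$ by $e^{i\theta}$ multiplies them by $e^{i\theta}$. We denote by $\omega_j$ and $F_j$ the terms of degree $j$ in their Taylor expansions in $\xi$, and write $y:=\|\xi\|_Y$.

\begin{lemma}\label{nonlinear}
On the set $|z|+y\lesssim\delta$, the maps $\omega$ and $F$ are smooth with bounded derivatives, with values in $\C$ and $\wY$ respectively. We have $\omega_0=\omega_1=0$, $F_0=0$, $F_1(z)=P_c\cV[z]R[z]$, and
\begin{gather}
|\omega_2|+\|F_2\|_{\wY}\lesssim|z|y^2,\qquad\Big|\omega_3+i\sigma\int\phi|\xi|^2\xi\,dx\Big|\lesssim|z|^2y^3,\label{om23}\\
\Big|\omega+i\sigma\int\phi|\xi|^2\xi\,dx\Big|\lesssim|z|y^2,\qquad|D_z\omega|\lesssim y^2,\qquad\|D_\xi\omega\|\lesssim|z|y+y^2 .\label{ombd}
\end{gather}
If in addition $\|\xi\|_{H^1},\|\xi'\|_{H^1},|z'|\lesssim\delta$, then
\begin{gather}
\|F\|_{Y_*}\lesssim\delta^2y,\qquad\|F-F_1(z)\xi\|_{L^{4/3}}\lesssim y^{3/2},\label{Fbd}\\
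\|F(z,\xi)-F(z',\xi')\|_{Y_*}\lesssim\delta^2\|\xi-\xi'\|_Y+\delta\,(\|\xi\|_Y+\|\xi'\|_Y)\,|z-z'|.\label{Fdiff}
\end{gather}
\end{lemma}

\begin{proof}
H\"older's inequality gives
\begin{equation}\label{holder}
\|f_1f_2f_3\|_{\wY}\lesssim\prod_j\|f_j\|_Y,\qquad\|f_1f_2f_3\|_{Y_*}\lesssim\|f_1\|_{L^2\cap L^4}\|f_2\|_{L^2\cap L^4}\|f_3\|_Y .
\end{equation}
In $L^1\cap L^\infty$ we have $DQ\,h=h\phi+O(|z|^2|h|)$ and $D^2Q=O(|z|)$. Thus \eqref{omega} is a $2\times2$ linear system for $\omega$. Its matrix is affine in $\xi$ and differs from multiplication by $i$ by $O(|z|^2+|z|y)$. By the first inequality in \eqref{holder}, its right-hand side is a polynomial on $Y$. The quadratic part is $O(|z|y^2)$, and the cubic part is $\sigma\int\phi|\xi|^2\xi+O(|z|^2y^3)$. Inverting the matrix gives the smoothness, \eqref{om23} and \eqref{ombd}.

The expression $\cV[z]\eta+\cN$ is trilinear in $(Q,\eta)$, with at least one factor $\eta$ in each term. The second inequality in \eqref{holder}, together with \eqref{ombd} and $P_cDQ=O(|z|^2)$, gives the two bounds in $Y_*$. Finally, $\|\eta\|_{L^4}^2\lesssim\|\eta\|_{L^2\cap L^4}\|\eta\|_Y$ gives $\||\eta|^2\eta\|_{L^{4/3}}\lesssim y^{3/2}$, and the other terms of $F-F_1\xi$ are $O(y^2)$ in $L^{4/3}$.
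\end{proof}

We will repeatedly use the positive operator
\[
\cK\varphi(t):=\int_t^\infty k(t'-t)\varphi(t')\,dt' .
\]
If $\varphi\ge0$ is bounded and $\varphi\le\psi+C\delta^2\cK\varphi$ on a half-line, then $\varphi\le\sum_{j\ge0}(C\delta^2\cK)^j\psi$ there. For $\alpha\ge0$ and $t>0$ we have $t^\alpha\cK\psi\le\cK(t^\alpha\psi)$. By Young's inequality, and since $\delta$ is small, it follows that
\begin{equation}\label{iter}
\|t^\alpha\varphi\|_{L^p(T,\infty)}\le2\|t^\alpha\psi\|_{L^p(T,\infty)},\qquad 1\le p\le\infty,\quad T\ge1.
\end{equation}
We also have $\cK(\langle\cdot\rangle^{-3/2})\lesssim\jt^{-3/2}$. Therefore, if $\Lambda$ is a positive combination of translates of $\jt^{-3/2}$,
\begin{equation}\label{iterpt}
\psi\le\Lambda\quad\Longrightarrow\quad\varphi\le2\Lambda .
\end{equation}

\begin{lemma}\label{apriori}
Let $u$ be $S$-admissible, and set $y(t):=\|\xi(t)\|_Y$ for $t\le S$ and $y(t):=0$ for $t>S$. Then
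\begin{equation}\label{duhamel}
\xi(t)=w(t)+i\int_t^Se^{-i(t-t')H}F(z,\xi)(t')\,dt',
\end{equation}
and \eqref{iter}, \eqref{iterpt} hold with $\varphi=y$ and $\psi=y_0$. In particular, $\|y\|_{L^2\cap L^\infty(T,\infty)}\to0$ as $T\to\infty$, uniformly over all admissible solutions. Moreover, for finite $T'$ and $1\le t\le T'\le S$,
\begin{equation}\label{zapriori}
|z(t)|\lesssim|z(T')|+\int_t^{T'}y^3\,dt' .
\end{equation}
\end{lemma}

\begin{proof}
For $S<\infty$, \eqref{duhamel} is Duhamel's formula. For $S=\infty$ we pass to the limit, since the integral converges absolutely in $Y$ by \eqref{disp} and \eqref{Fbd}. The same bounds give $y\le y_0+C\delta^2\cK y$. Finally, $|\frac d{dt}|z||\le|\omega|\lesssim|z|y^2+y^3$ and $\|y\|_{L^2(1,\infty)}\lesssim\delta$, so Gronwall's inequality gives \eqref{zapriori}.
\end{proof}

The second part of the next lemma is the compactness argument of \cite[\S4]{GNT}.

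\begin{lemma}\label{compact}
{\rm(i)} A solution belongs to $\Sol(z_+,u_+)$ if and only if it is $\infty$-admissible and $e^{iE_+t}z(t)\to z_+$.

{\rm(ii)} Let $u^N$ be $S_N$-admissible, with $S_N\to\infty$. Then there is an $\infty$-admissible solution $u$ such that, along a subsequence, $u^N(t)\rightharpoonup u(t)$ in $H^1$ and $z^N(t)\to z(t)$ for every $t$.
\end{lemma}

\begin{proof}
(i) If \eqref{FSP} holds, then $e^{iE_+t}u(t)\rightharpoonup Q[z_+]$, and so $e^{iE_+t}z(t)\to z_+$. Then $\xi-w=P_c(u-Q[z]-w)\to0$ in $H^1$ by Lemma \ref{linear}. The converse follows from the same lemma and $\|(R[z]-1)\xi\|_{H^1}\lesssim y\to0$.

(ii) The sequence is bounded in $L^\infty_tH^1$ and its time derivatives are bounded in $L^\infty_tH^{-1}$. By the theorems of Arzel\`a-Ascoli and Rellich, a subsequence converges weakly at every time to a weak solution $u$. Weak $H^1$ solutions of \eqref{NLS} are unique and continuous in $H^1$ \cite[Chapter 4]{Caz}, so $u$ is a small solution. By Theorem \ref{thmGNT}, $e^{itH}\xi(t)$ has a limit in $H^1$. For $h\in\mathcal S$ and $1\le t\le S_N$, \eqref{duhamel} gives
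\[
|\langle e^{itH}\xi^N(t)-Wu_+,h\rangle|\lesssim\int_t^{S_N}\|F(z^N,\xi^N)\|_{Y_*}\|e^{-it'H}P_ch\|_Y\,dt'\lesssim_ht^{-1/2}.
\]
Letting $N\to\infty$ and then $t\to\infty$ shows that the limit is $Wu_+$.
\end{proof}

\section{A quadratic normal form}\label{secNF}

In this section $m>0$. When $|z|$ is close to $m$ we write
\[
z=re^{i\theta},\qquad\vartheta:=\theta+E_+t,\qquad\zeta:=e^{-i\theta}\xi .
\]
Then \eqref{system} becomes
\begin{equation}\label{polar}
\dot r=\re\omega(r,\zeta),\qquad\dot\vartheta=E_+-E(r)+\Theta(r,\zeta),\qquad\partial_t\zeta=\cL\zeta+\mathcal R(r,\zeta),
\end{equation}
where $\Theta:=r^{-1}\im\omega(r,\zeta)$ and
\[
\cL:=-i(H-E_+)-iF_1(m),\qquad\mathcal R:=i(E(r)-E_+-\Theta)\zeta-i\big(F(r,\zeta)-F_1(m)\zeta\big).
\]
The real-linear operator $\cL$ generates a group on $P_cL^2$.

The equation for $r$ contains a quadratic term, which is larger than the cubic effect we want to detect. We show that it is a total derivative along the linear flow. The proof uses the fact that the complex structure commuting with $\cL$ differs from $i$ by a localizing operator. This observation is due to Buslaev-Perelman \cite{BP}; see also \cite{Cu} and \cite[\S3]{TY}. We prove the version that we need.

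\begin{lemma}\label{NF}
There is a symmetric real-bilinear form $b$, bounded on $Y\times\wY$ and on $L^2\times L^2$ with norm $O(m)$, such that
\begin{equation}\label{homological}
2b(\zeta,\cL\zeta)=-\re\omega_2(m,\zeta)\qquad\text{for all }\zeta\in P_cH^2 .
\end{equation}
\end{lemma}

\begin{proof}
Call an operator \emph{localizing} if it maps $L^p+L^\infty$ to $L^1\cap L^p$ with norm $O(m^2)$ for every $1\le p\le\infty$. Both $F_1(m)$ and $R-1$ are localizing, where $R:=R[m]$.

Let $\cL_0:=-i(H-E_+)$ on the range of $P_c$. For $\nu\in\R$,
\[
(\nu-\cL_0)^{-1}=-iW(-\Delta-E_+-i\nu)^{-1}W^* .
\]
Since $-E_+\approx|e_0|$, the convolution kernel of the middle factor has $L^1$ norm $O(\langle\nu\rangle^{-1})$. Hence $(\nu-\cL_0)^{-1}$ is $O(\langle\nu\rangle^{-1})$ on every $L^p$. By a Neumann series, so is $(\nu-\cL)^{-1}$. Because $H-E_+>0$ on $P_cL^2$, the spectral theorem shows that $\int_{-M}^M(\nu-\cL_0)^{-1}d\nu\to-i\pi$ strongly as $M\to\infty$. The resolvent identity then gives
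\[
J:=-\frac1\pi\operatorname*{s-lim}_{M\to\infty}\int_{-M}^M(\nu-\cL)^{-1}d\nu=i+B,\qquad B:=\frac1\pi\int_\R(\nu-\cL)^{-1}\,iF_1(m)\,(\nu-\cL_0)^{-1}d\nu .
\]
The operator $B$ is localizing, and $J$ commutes with $e^{t\cL}$.

Let $L:=H-E_++\cV[m]$. By \eqref{Qid}, the operator $-iL$ preserves the conditions \eqref{orth} at $z=m$. Hence $R\cL\zeta=-iLR\zeta$, since both sides satisfy \eqref{orth} and have the same image under $P_c$. As $L$ is symmetric, the form $\langle iR\zeta_1,R\zeta_2\rangle$ is invariant under $e^{t\cL}$. Therefore the quantity
\[
\langle iR\zeta,RJ\zeta\rangle=\|R\zeta\|_{L^2}^2+c(\zeta,\zeta),\qquad c(\zeta,\zeta):=\langle iR\zeta,(RJ-iR)\zeta\rangle,
\]
is conserved by $e^{t\cL}$. The operator $RJ-iR=RB+(R-1)i-i(R-1)$ is localizing. Using $p=4/3,2,4$, we see that the symmetric form $c$ has norm $O(m^2)$ on $Y\times\wY$ and on $L^2\times L^2$.

Write $Q=Q[m]$ and $\eta=R\zeta$. Along the linear flow,
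\[
\frac d{dt}\|\eta\|_{L^2}^2=2\langle\eta,-iL\eta\rangle=-2\sigma\im\int Q^2\eta^2\,dx .
\]
On the other hand, take $h=i$ in \eqref{omega} and keep the quadratic terms. Since $DQ[m]i=iQ/m$, we obtain
\[
\mu\re\omega_2(m,\zeta)=\sigma\im\int Q^2\eta^2\,dx,\qquad\mu:=\langle DQ[m]1,Q\rangle=m(1+O(m^2)).
\]
Thus $c(\zeta,\cL\zeta)=\mu\re\omega_2(m,\zeta)$, and $b:=-c/(2\mu)$ satisfies \eqref{homological}.
\end{proof}

We now replace $r$ by the variable
\begin{equation}\label{defa}
a:=r-m+b(\zeta,\zeta).
\end{equation}
From here on, implicit constants may depend on $m$, except in the terms $O(m^2)$ and $C\delta^2\cK$.

\begin{lemma}\label{action}
As long as $|r-m|\le m/2$, a small solution satisfies $\dot a=G(r,\zeta)$, where
\begin{gather}
|G-G_3(\zeta)|\lesssim|r-m|y^2+y^4,\qquad|\partial_rG|\lesssim y^2,\qquad\|D_\zeta G\|\lesssim|r-m|y+y^2,\label{Gbd}\\
|\Theta|+|\partial_r\Theta|\lesssim y^2,\qquad\|D_\zeta\Theta\|\lesssim y,\label{Thbd}
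\end{gather}
and $G_3$ is a continuous real cubic form on $P_cY$ with
\begin{equation}\label{G3}
G_3(\zeta)=\sigma\im\int\phi|\zeta|^2\zeta\,dx+O(m^2)\|\zeta\|_Y^3 .
\end{equation}
Moreover, there are $T_*$ and $c_*>0$, depending on $m$ and $u_+$, with the following property. If $u$ is $S$-admissible, $T'\in[T_*,S]$ is finite, and $|r(T')-m|\le c_*$, then $|r-m|\le m/2$ on $[T_*,T']$ and
\begin{equation}\label{aapriori}
|a(t)|\lesssim|a(T')|+\int_t^{T'}y^3\,dt',\qquad T_*\le t\le T'.
\end{equation}
\end{lemma}

\begin{proof}
Both $\zeta$ and $\mathcal R$ are continuous in time with values in $L^2$, because $H^1\subset L^6$. Approximating them by $H^2$-valued functions in Duhamel's formula, we deduce from \eqref{polar} and \eqref{homological} that
\[
\dot a=G(r,\zeta):=\re\omega(r,\zeta)-\re\omega_2(m,\zeta)+2b(\zeta,\mathcal R(r,\zeta)).
\]
By Lemma \ref{nonlinear}, $G$ and $\Theta$ are smooth with bounded derivatives. Both are $O(y^2)$ for every $r$. Since $\mathcal R(m,\zeta)=-iF_2(m,\zeta)+O(y^3)$ in $\wY$, the expansion of $G(m,\cdot)$ starts with the cubic term
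\[
G_3(\zeta):=\re\omega_3(m,\zeta)+2b(\zeta,-iF_2(m,\zeta)).
\]
Taylor's formula gives \eqref{Gbd} and \eqref{Thbd}, and \eqref{om23} gives \eqref{G3}.

Since $|r-m|\le|a|+Cy^2$, we have $|\dot a|\lesssim|a|y^2+y^3$. Gronwall's inequality gives \eqref{aapriori} as long as $|r-m|\le m/2$. By Lemma \ref{apriori} and a continuity argument, this condition persists on $[T_*,T']$ if $T_*$ is large and $c_*$ is small.
\end{proof}

\section{Asymptotic behavior along a train of pulses}

This section proves Proposition \ref{return}. For $g\in L^2$ let $w_g(t):=e^{-itH}Wg$. If $g\in\mathcal S$, then $\|w_g(t)\|_Y\lesssim\jt^{-3/2}$.

\smallskip\noindent
{\bf Step 1: A pulse that couples to the bound state.}
Define
\[
\kappa(g):=\int_\R e^{ie_0t}\int_{\R^3}\phi\,|w_g|^2w_g\,dx\,dt .
\]
We claim that there is $g_0\in\mathcal S$, radial if $V$ is radial, with $\kappa(g_0)=1$. The $L^3_tL^{18/5}_x$ estimate shows that $\kappa$ is continuous on $L^2$, and $\kappa(cg)=|c|^2c\,\kappa(g)$ for $c\in\C$. So it suffices to find $g\in L^2$, radial if $V$ is, with $\kappa(g)\ne0$.

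Let $g^\lambda:=W^*(e^{-|x|^2/\lambda^2})$ for $0<\lambda\le1$, and $v_\lambda(t,x):=w_{g^\lambda}(\lambda^2t,\lambda x)$. Then $v_\lambda$ solves the linear Schr\"odinger equation with potential $\lambda^2V(\lambda x)$. Its initial datum differs from $e^{-|x|^2}$ by $O(\lambda^{3/2})$ in $L^2$. Hence, for each $t$,
\[
v_\lambda(t)\to v(t):=(1+4it)^{-3/2}e^{-|x|^2/(1+4it)}\quad\text{in }L^2\text{ as }\lambda\to0 .
\]
Rescaling the $L^2$, $H^1$ and $L^1\to L^\infty$ bounds for $e^{-itH}P_c$ gives
\[
\|v_\lambda(t)\|_{L^2\cap L^6}\lesssim1,\qquad\|v_\lambda(t)\|_{L^\infty}\lesssim|t|^{-3/2}.
\]
So the convergence holds in $L^3$, and $\|v_\lambda(t)\|_{L^3}^3\lesssim\jt^{-3/2}$. By dominated convergence,
\[
\lambda^{-5}\kappa(g^\lambda)\to\phi(0)\iint|v|^2v\,dx\,dt=\phi(0)\,\pi^{3/2}\int_\R\frac{dt}{(1+4it)^{3/2}(3-4it)^{3/2}} .
\]
Moving the contour to $\im t=-1/4$ turns the last integral into $\int_\R(4+16t^2)^{-3/2}dt=1/8$. This proves the claim. The function $g_0$ depends only on $V$, and it is fixed before $\delta$ is chosen.

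\smallskip\noindent
{\bf Step 2: The radiation near a pulse.}
Let $u_+$ be given by \eqref{train}, for the moment with any $g\in\mathcal S$. Constants may now depend on $f$ and $g$. Let $I_n:=[t_n,t_{n+1}]=[T_n/2,2T_n]$. By Lemma \ref{apriori} and \eqref{iterpt}, every admissible solution satisfies
\[
y(t)\lesssim\jt^{-3/2}+\sum_{j\ge n_0}\eps_j\langle t-T_j\rangle^{-3/2}.
\]
On $I_n$, all the terms other than $j=n$ add up to $O(T_n^{-3/2})$. Since $\eps_n\ge T_n^{-1/3}$, we get
\begin{equation}\label{ybd}
y(T_n+t)\lesssim\eps_n\jt^{-1}\quad\text{if }T_n+t\in I_n,\qquad\qquad y\lesssim\eps_n\quad\text{on }[t_n,\infty).
\end{equation}
In particular $\int_{I_n}y^j\,dt\lesssim\eps_n^j$ for $j=2,3,4$.

For $\gamma\in\R$, let $\chi_\gamma$ be the bounded $Y$-valued solution of the linear equation
\begin{equation}\label{chi}
\chi_\gamma(t)=w_g(t)+i\int_t^\infty e^{-i(t-t')H}F_1\big(me^{i(\gamma-E_+t')}\big)\chi_\gamma(t')\,dt' .
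\end{equation}
Since $\|F_1(z)\|_{Y\to Y_*}\lesssim|z|^2$, it is given by a Neumann series, and
\begin{equation}\label{chibd}
\|\chi_\gamma(t)-w_g(t)\|_Y\le O(m^2)\jt^{-3/2}.
\end{equation}
If $m=0$, then $\chi_\gamma=w_g$.

In Steps 2 to 4 we consider a sequence of integers $n\to\infty$ and, for each of them, an $S$-admissible solution with $S\ge t_{n+1}$. Both $S$ and the solution may depend on $n$. We assume that $X_{n+1}\to X$. To prove (a) it is enough to show that $X_n\to\Phi(X)$. Set
\[
z_n(t):=e^{iE_+T_n}z(T_n+t),\qquad\xi_n(t):=\eps_n^{-1}e^{iE_+T_n}\xi(T_n+t).
\]
We claim that
\begin{equation}\label{profile}
z_n(t)\to me^{i(\gamma-E_+t)}\ \text{ for all }t\qquad\Longrightarrow\qquad\xi_n(t)\to\chi_\gamma(t)\ \text{ in }Y\text{ for all }t .
\end{equation}
Indeed, by \eqref{duhamel} and gauge covariance, for fixed $t$,
\[
\xi_n(t)=w_g(t)+o(1)+i\int_t^{S-T_n}e^{-i(t-t')H}\big[F_1(z_n)\xi_n+\mathcal E_n\big](t')\,dt',
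\]
where $\mathcal E_n:=\eps_n^{-1}F(z_n,\eps_n\xi_n)-F_1(z_n)\xi_n$. By \eqref{Fbd} and \eqref{ybd}, $\mathcal E_n$ is $O(1)$ in $Y_*$ and $O(\eps_n^{1/2})$ in $L^{4/3}$. By \eqref{disp}, its contribution to the integrand is $O(k(t'-t))$ and tends to zero for each $t'>t$. The same is true of the contribution of $\big(F_1(z_n)-F_1(me^{i(\gamma-E_+t')})\big)\chi_\gamma$. Subtract \eqref{chi}, and use dominated convergence and Fatou's lemma. The bounded function $\varphi(t):=\limsup_n\|\xi_n(t)-\chi_\gamma(t)\|_Y$ then satisfies $\varphi\le C\delta^2\cK\varphi$. Hence $\varphi=0$, which is \eqref{profile}.

\smallskip\noindent
{\bf Step 3: The case $m=0$.}
Here $E_+=e_0$ and $\eps_n^3=T_n^{-1/2}$. By \eqref{zapriori} and \eqref{ybd},
\begin{equation}\label{zsmall}
|z|\lesssim T_n^{-1/2}\quad\text{on }I_n .
\end{equation}
So \eqref{profile} applies, and $\xi_n(t)\to w_g(t)$. For $\tau\in[1/2,2]$ let $Z_n(\tau):=T_n^{1/2}e^{ie_0T_n\tau}z(T_n\tau)$. Then $Z_n(2)=X_{n+1}/2$ and $Z_n(1/2)=X_n$. From \eqref{system}, \eqref{Eexp} and \eqref{ombd},
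\[
Z_n(\tau)=Z_n(2)+i\sigma\beta\int_\tau^2|Z_n|^2Z_n\,d\tau'+i\sigma\int_{(\tau-1)T_n}^{T_n}e^{ie_0t}\int\phi|\xi_n|^2\xi_n\,dx\,dt+O(T_n^{-1}+\eps_n^2).
\]
The integrand in $t$ is $O(\jt^{-3})$ by \eqref{ybd}. Hence the corresponding term is bounded, and it tends to $0$ if $\tau>1$ and to $i\sigma\kappa(g)$ if $\tau<1$. By Gronwall's inequality, $Z_n$ converges for $\tau\ne1$ to the solution of $Z'=-i\sigma\beta|Z|^2Z$ with $Z(2)=X/2$ and with the jump $Z(1-)=Z(1+)+i\sigma\kappa(g)$. With $\Psi_\tau(Z):=e^{i\sigma\beta\tau|Z|^2}Z$, this says
\[
X_n\to\Phi(X):=\Psi_{1/2}\big(\Psi_1(X/2)+i\sigma\kappa(g)\big),
\]
which proves (a). Part (b) follows from \eqref{zsmall} and Lemma \ref{compact}(i).

It remains to choose $g$. In the variable $U=\Psi_{-1/2}(X)$, the map $\Phi$ becomes the Ikeda map
\[
U\mapsto\tfrac12e^{3i\sigma\beta|U|^2/4}U+i\sigma\kappa(g).
\]
Let $U_*:=(2\pi/\beta)^{1/2}$, and let $g$ be a multiple of $g_0$ with $\kappa(g)=(\frac12-i\sigma)U_*$. The exponential equals $-i\sigma$ at $U_*$, so $U_*$ is a fixed point. The differential there is $h\mapsto\frac12(3\pi\re h-i\sigma h)$. It has determinant $1/4$ and trace $3\pi/2$. A real $2\times2$ matrix with determinant $1/4$ and trace larger than $5/4$ has eigenvalues $0<\lambda_2<1<\lambda_1$, as required.

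\smallskip\noindent
{\bf Step 4: The map $\Phi$ when $m>0$.}
Here $\eps_n^3=T_n^{-1}$. Write $E_+':=E'(m)$ and $X=(\vartheta^0,A^0)$, and define
\[
\Gamma_g(\gamma):=\int_\R G_3\big(e^{-i(\gamma-E_+t)}\chi_\gamma(t)\big)\,dt .
\]
At the endpoints of $I_n$ we have $T_ny^2\to0$ by \eqref{ybd}. So there we may replace $r-m$ by $a$ in the definition of $X_n$ and $X_{n+1}$. Lemma \ref{action} then gives
\begin{equation}\label{asmall}
|a|\lesssim T_n^{-1},\qquad|r-m|\lesssim T_n^{-1}+y^2\quad\text{on }I_n .
\end{equation}
For $\tau\in[1/2,2]$ let $\vartheta_n(\tau):=\vartheta(T_n\tau)$ and $A_n(\tau):=T_na(T_n\tau)$. We choose the branch of $\vartheta$ so that $\vartheta_n(2)\to\vartheta^0$, and we note that $A_n(2)\to A^0/4$. By \eqref{polar}, \eqref{Gbd}, \eqref{Thbd}, \eqref{ybd} and \eqref{asmall},
\begin{align*}
\vartheta_n(\tau)&=\vartheta_n(2)+E_+'\int_\tau^2A_n\,d\tau'+O(\eps_n^2),\\
A_n(\tau)&=A_n(2)-\int_{(\tau-1)T_n}^{T_n}G_3\big(e^{-i(\vartheta(T_n+t)-E_+t)}\xi_n(t)\big)\,dt+O(\eps_n).
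\end{align*}
The last integrand is $O(\jt^{-3})$. Hence $A_n$ is bounded, and $A_n(\tau)\to A^0/4$ for $\tau>1$. The first equation now shows that, for each fixed $t$,
\[
\vartheta(T_n+t)\to\gamma:=\vartheta^0+\tfrac14E_+'A^0 .
\]
Therefore \eqref{profile} applies, and for $\tau<1$ we get
\[
A_n(\tau)\to A^1:=\tfrac14A^0-\Gamma_g(\gamma).
\]
Consequently, uniformly on $[1/2,2]$,
\begin{equation}\label{thetalim}
\vartheta_n(\tau)\to\begin{cases}\gamma-\frac14E_+'A^0(\tau-1),&\tau\ge1,\\[2pt]\gamma-E_+'A^1(\tau-1),&\tau\le1 .\end{cases}
\end{equation}
This proves (a) with $\Phi(\vartheta^0,A^0):=(\gamma+\frac12E_+'A^1,A^1)$.

\smallskip\noindent
{\bf Step 5: The choice of $g$ when $m>0$.}
By gauge covariance, $e^{-i\gamma}\chi_\gamma$ solves \eqref{chi} with $\gamma$ replaced by $0$ and $g$ replaced by $e^{-i\gamma}g$. Thus $\Gamma_g(\gamma)=\Gamma_{e^{-i\gamma}g}(0)$. Equation \eqref{chi} is real-linear in $g$, so $\Gamma_g$ is a trigonometric polynomial of degree at most $3$. From \eqref{G3}, \eqref{chibd} and $E_+=e_0+O(m^2)$ we obtain
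\[
\Gamma_{g_0}(\gamma)=\sigma\im\big(e^{-i\gamma}\kappa(g_0)\big)+O(m^2)=-\sigma\sin\gamma+O(m^2).
\]
Since the degree is bounded, this estimate also holds in $C^1$. If $\delta$ is small, $\Gamma_{g_0}$ therefore has a zero $\gamma_0$ near $0$, and $E_+'\Gamma_{g_0}'(\gamma_0)<0$ by \eqref{Eexp}. Also $\Gamma_{g_0}(\pi/2)\ne0$.

Let $\gamma_+:=\arg z_+$ and $g:=e^{i(\gamma_+-\gamma_0)}g_0$. Then $\Gamma_g(\gamma_+)=0$, so $X_*:=(\gamma_+,0)$ is a fixed point of $\Phi$. A direct computation gives
\[
\det D\Phi(X_*)=\tfrac14,\qquad\operatorname{tr}D\Phi(X_*)=\tfrac54-\tfrac34E_+'\Gamma_g'(\gamma_+)>\tfrac54 ,
\]
so the eigenvalues are as required. If $X_n\to X_*$ along an $\infty$-admissible solution, then the limit in \eqref{thetalim} is the constant $\gamma_+$. Together with \eqref{asmall}, this gives $e^{iE_+t}z(t)\to z_+$. Part (b) follows from Lemma \ref{compact}(i).

For (c), take instead $g:=e^{i(\gamma_+-\pi/2)}g_0$, so that $\Gamma_g(\gamma_+)\ne0$. Suppose that $u\in\Sol(z_+,u_+)$. Then $a(t)\to0$ and $\vartheta(t)\to\gamma_+$ modulo $2\pi$. Letting $T'\to\infty$ in \eqref{aapriori} and using \eqref{ybd}, we find $|a(t_n)|\lesssim\sum_{j\ge n}\eps_j^3\lesssim T_n^{-1}$. So $X_n$ is bounded, and Step 4 applies along a subsequence. The limit in \eqref{thetalim} must be the constant $\gamma_+$. Since $E_+'\ne0$, this forces $A^0=A^1=0$, and hence $\Gamma_g(\gamma_+)=0$. This contradiction completes the proof of Proposition \ref{return}. \hfill$\Box$

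\section{Localized final states}

We conclude with the proof of Theorem \ref{main2}. Let $u_+\in\Sigma^{s_*}$. By Lemma \ref{linear},
\[
\rho(T):=\|y_0\|_{L^2\cap L^\infty(T,\infty)}^2+\|t^{s_*}y_0\|_{L^3(T,\infty)}^3\to0\qquad(T\to\infty).
\]
By Lemma \ref{apriori}, the same norms of $y$ are $O(\rho(T))$ for every admissible solution. Below, $T$ is large and norms in time are taken on $(T,\infty)$.

When comparing two solutions $u^1,u^2\in\Sol(z_+,u_+)$, we write $y:=y^1+y^2$ and $d:=\|\xi^1-\xi^2\|_Y$. By \eqref{duhamel} and \eqref{Fdiff},
\begin{equation}\label{dineq}
d\le C\delta^2\cK d+C\delta\,\cK\big(y\,|z^1-z^2|\big).
\end{equation}

\smallskip\noindent
{\bf Step 1: The case $m=0$.}
For existence, take the $N$-admissible solutions with $z(N)=0$. By \eqref{zapriori} they satisfy $|z(t)|\lesssim\rho(t)$ for $1\le t\le N$. Lemma \ref{compact} gives a limit in $\Sol(0,u_+)$.

For uniqueness, \eqref{zapriori} gives $|z^j(t)|\lesssim\int_t^\infty y^3$. Minkowski's inequality then yields
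\[
\|z^j\|_{L^2}\lesssim\int_T^\infty t^{1/2}y^3\,dt\lesssim\rho(T).
\]
Let $M:=\sup_{t\ge T}|z^1-z^2|$. From \eqref{dineq} and \eqref{iter} we get $\|d\|_{L^2}\lesssim M\|y\|_{L^2}$. By \eqref{system}, \eqref{Eexp} and \eqref{ombd},
\[
\Big|\frac d{dt}\big(e^{ie_0t}(z^1-z^2)\big)\Big|\lesssim\big(|z^1|^2+|z^2|^2+y^2\big)M+y\,d .
\]
Integrating from infinity gives $M\lesssim\rho(T)M$. So $M=0$ for large $T$. Then $d=0$, and $u^1=u^2$.

\smallskip\noindent
{\bf Step 2: Existence and convergence of the phase when $m>0$.}
Let $u$ be $S$-admissible. Assume either that $S<\infty$ is large, $r(S)$ is close to $m$ and $a(S)=0$, or that $S=\infty$ and $r(t)\to m$. By \eqref{aapriori}, $|a(t)|\lesssim\int_t^Sy^3$ for $T_*\le t<S$. Since $|\dot\vartheta|\lesssim|a|+y^2$, we obtain
\begin{equation}\label{phase}
t|a(t)|+\int_t^S|a|\,dt'\lesssim\int_t^St'y^3\,dt'\lesssim\rho(t),\qquad\int_t^S|\dot\vartheta|\,dt'\lesssim\rho(t).
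\end{equation}
For $S=\infty$ this shows that $\vartheta$ has a limit, which is the last assertion of the theorem.

For existence, take the $N$-admissible solution with $\vartheta(N)=\gamma_+=\arg z_+$ and $r(N)=m-b(\zeta(N),\zeta(N))$. This is an explicit choice, because $\zeta(N)=e^{-i(\gamma_+-E_+N)}w(N)$, and it gives $a(N)=0$. By \eqref{phase}, $|e^{iE_+t}z(t)-z_+|\lesssim\rho(t)$ on $[T_*,N]$. Lemma \ref{compact} gives a limit in $\Sol(z_+,u_+)$.

\smallskip\noindent
{\bf Step 3: Uniqueness when $m>0$.}
Choose the branches so that $\vartheta^1,\vartheta^2\to\gamma_+$. By \eqref{phase},
\[
M:=\sup_{t\ge T}\big(|\vartheta^1-\vartheta^2|+t|a^1-a^2|\big)<\infty,\qquad|r^j-m|\lesssim t^{-1}+y^2 .
\]
Let $h:=d+My$. Then $\|\zeta^1-\zeta^2\|_Y\le h$, and \eqref{defa} gives
\[
|r^1-r^2|\le|a^1-a^2|+Cyh,\qquad|z^1-z^2|\le C(M+yd),
\]
with $C$ independent of $m$. As $y\lesssim\delta$, \eqref{dineq} becomes $d\le C\delta^2\cK d+CM\cK y$. Hence, by \eqref{iter},
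\begin{equation}\label{hbd}
\|h\|_{L^2}\lesssim M\|y\|_{L^2},\qquad\|t^{1/3}h\|_{L^3}\lesssim M\|t^{1/3}y\|_{L^3}.
\end{equation}
The derivative bounds in \eqref{Gbd} and \eqref{Thbd} give
\[
|\dot a^1-\dot a^2|\lesssim t^{-1}(My^2+yh)+y^2h,\qquad|\dot\vartheta^1-\dot\vartheta^2|\lesssim|a^1-a^2|+yh .
\]
By \eqref{hbd} and H\"older's inequality, $\int_T^\infty t|\dot a^1-\dot a^2|\,dt\lesssim\rho(T)M$. Since $a^1-a^2\to0$, it follows that
\[
\sup_{t\ge T}t|a^1-a^2|+\int_T^\infty|a^1-a^2|\,dt\lesssim\rho(T)M .
\]
Integrating the inequality for the phases from infinity, we also get $\sup_{t\ge T}|\vartheta^1-\vartheta^2|\lesssim\rho(T)M$. Thus $M\lesssim\rho(T)M$, and $M=0$ for large $T$. Then $h=0$ by \eqref{hbd}, so $u^1=u^2$. This proves Theorem \ref{main2}. \hfill$\Box$

\end{document}
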